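\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\title{The alternating genus of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]{\renewcommand{\restatedname}{#1}\begin{restatedinner}}{\end{restatedinner}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\lk}{lk}
\newcommand{\galt}{g_{\mathrm{alt}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mL}{\mathcal L}

\begin{document}

\begin{abstract}
The alternating genus of a knot is the least genus of a Heegaard surface of $S^3$ on which the knot has an alternating diagram whose regions are disks.
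We determine it for all torus knots: it is equal to the crosscap number, except for $T_{2,q}$, $T_{3,4}$ and $T_{3,5}$, where it is smaller by one.
In particular, these exceptions are the only toroidally alternating torus knots.
The main step is a sharp inequality between the first Betti number and the boundary slope of a possibly non-orientable spanning surface of a torus knot.
We also prove that the alternating genus is unbounded on knots of genus one and unknotting number one.
Hence it is not bounded by any function of the alternation number or of the spanning surface defect.
\end{abstract}

\maketitle

\section{Introduction}

A knot which has no alternating diagram on the sphere always has one on some Heegaard surface of higher genus.
Adams \cite{Adams:1994} studied such diagrams on the torus, and the least possible genus is one of the standard measures of the distance from a knot to the alternating knots.

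\begin{dfn}[see \cite{Adams:1994, Lowrance:2015}]
A knot diagram on a closed surface is {\it cellular} if all of its complementary regions are open disks.
The {\it alternating genus} $\galt(K)$ of a knot $K$ is the minimal genus of a Heegaard surface of $S^3$ on which $K$ has a cellular alternating diagram.
We call $K$ {\it toroidally alternating} if $\galt(K)\leq 1$.
\end{dfn}

Toroidally alternating knots include (i) alternating knots, (ii) almost alternating knots, and (iii) knots of Turaev genus one.
Adams \cite{Adams:1994} proved that a prime toroidally alternating knot is either hyperbolic or a torus knot, which leaves the question of which torus knots occur.
The known examples are the alternating knots $T_{2,q}$ and the almost alternating knots $T_{3,4}$ and $T_{3,5}$.
It was conjectured in \cite{Adams-et-al:1992}, and proved by Abe \cite{Abe:2009}, that no other torus knot is almost alternating.
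Abe's proof estimates the {\it alternation number} $\alt(K)$, i.e.\ the number of crossing changes needed to reach an alternating knot, and such an estimate does not bound $\galt(K)$ from below.

In this paper, we answer the question by computing the alternating genus of every torus knot.
Since $\galt$ is invariant under mirroring, we always take $p$ and $q$ coprime with $2\leq p<q$.
Let $\gamma(K)$ denote the {\it crosscap number} of $K$, which is the least first Betti number of a non-orientable surface in $S^3$ bounded by $K$.

\begin{thm}
\label{thm:main}
For any torus knot $T_{p,q}$, we have
\[
\galt(T_{p,q})=
\begin{cases}
0 & (\text{if $p=2$})\\
1 & (\text{if $(p,q)=(3,4)$ or $(3,5)$})\\
\gamma(T_{p,q}) & (\text{otherwise}).
\end{cases}
\]
\end{thm}

We call $T_{2,q}$, $T_{3,4}$ and $T_{3,5}$ {\it exceptional}.
A knot of crosscap number one is a $2$-strand cable \cite{Clark:1978}, and so $\gamma(T_{p,q})\geq 2$ for $p\geq 3$. This gives:

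\begin{cor}
A torus knot is toroidally alternating if and only if it is exceptional.
\end{cor}

The formula in Theorem~\ref{thm:main} is explicit.
Indeed, Teragaito \cite{Teragaito:2004} expressed $\gamma(T_{p,q})$ by means of the Bredon-Wood function \cite{BW:1969}, which is read off from a continued fraction.
For example, for $k\geq 2$ we obtain
\[
\galt(T_{2k,2k+1})=k,\qquad \galt(T_{3,6k+2})=k+1,\qquad \galt(T_{4,2k+1})=2.
\]
Thus the alternating genus is unbounded on torus knots of braid index three, while it is constant on those of braid index four.

Our lower bound comes from spanning surfaces.
For a spanning surface $F$ of $K$, let $s(F)$ be its boundary slope, and $b^{\pm}(F)$ the numbers of positive and negative eigenvalues of its Gordon-Litherland form.
Extending the characterization of alternating knots by Greene \cite{Greene:2017} and Howie \cite{Howie:2017}, Ito \cite{Ito:2018} showed that the {\it spanning surface defect}
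\[
d(K):=\min_F b^+(F)+\min_F b^-(F)
\]
satisfies $d(K)\leq \galt(K)$. (See also Kim \cite{Kim:2019} for the case of the torus.)
Knihs, Patel, Sabloff and Rugg \cite{KPSR:2026} studied $d(K)$ through the set of pairs $(s(F),b_1(F))$, and derived the bound $|\upsilon(K)-\sigma(K)/2|\leq d(K)$ from \cite{OSS:2017}.
This 4-dimensional bound already vanishes for $T_{3,7}$ and $T_{4,5}$.
We prove the following 3-dimensional inequality instead, which refines Teragaito's theorem by taking the slope into account.

\begin{thm}
\label{thm:slope}
Let $K$ be a non-exceptional torus knot.
Then there is an integer $s_0$ such that any spanning surface $F$ of $K$ satisfies
\[
b_1(F)\geq \gamma(K)+\frac{|s(F)-s_0|}{2}.
\]
\end{thm}

The inequality is sharp for every even slope, as one sees by adding half-twisted bands to a surface realizing $\gamma(K)$.
The matching upper bound for $\galt$ is a construction which applies to all knots.
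Recall that a spanning surface is {\it free} if its exterior in $S^3$ is a handlebody.

\begin{prop}
\label{prop:free}
If $F$ is a free spanning surface of a knot $K$, orientable or not, then $\galt(K)\leq b_1(F)$.
\end{prop}

Our second result concerns the comparison of alternating distances carried out by Lowrance \cite{Lowrance:2015}, which left open whether $\galt-\alt$ can be arbitrarily large.
Whitehead doubles are natural candidates. However, Adams's theorem only gives $\galt\geq 2$ for them, and Ito's bound cannot do better, since a knot of genus one has $d\leq 2$.
We get past this by using the freeness of checkerboard surfaces together with their Gordon-Litherland forms.

\begin{thm}
\label{thm:double}
For any $n\geq 1$, there is a knot $K_n$ of genus one and unknotting number one such that $\galt(K_n)\geq n/3$.
\end{thm}

The knot $K_n$ is a twisted Whitehead double of the connected sum of $n$ copies of $T_{3,7}$.
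Since $\alt(K_n)\leq 1$ and $d(K_n)\leq 2$, the alternating genus is not bounded by any function of these two invariants.

\section{Preliminaries}

\subsection{Spanning surfaces}

A {\it spanning surface} of $K$ is a compact connected surface $F\subset S^3$ with $\partial F=K$.
We also regard it as properly embedded in the knot exterior $E(K)$, with boundary $\lambda+s(F)\mu$, where $\mu$ and $\lambda$ are the meridian and the Seifert longitude.

The Gordon-Litherland form on $H_1(F)$ is given by $G_F([a],[b])=\lk(a,\tau b)$, where $\tau b$ is obtained by pushing $b$ off $F$ in both normal directions.
By \cite{GL:1978}, it is non-degenerate and has signature $\sigma(K)+s(F)/2$, where the right-handed trefoil has $\sigma=-2$. Therefore
\begin{equation}
\label{eq:GL}
2b^{\pm}(F)=b_1(F)\pm\Big(\sigma(K)+\frac{s(F)}{2}\Big).
\end{equation}
Since $\sigma(K)$ is even, we see that $s(F)$ is even and
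\begin{equation}
\label{eq:parity}
b_1(F)\equiv \frac{s(F)}{2}\pmod 2.
\end{equation}

Let $S$ be a properly embedded surface without closed components in a 3-manifold, and $D$ a disk with $D\cap S=\partial D$.
By {\it surgery} along $D$ we mean that we cut $S$ along $\partial D$, attach two parallel copies of $D$, and discard the closed component if one arises.
This preserves $\partial S$ and does not decrease $\chi(S)$.
We call $S$ {\it incompressible} if $\partial D$ bounds a disk in $S$ for every such $D$.
A {\it $\partial$-compression} along an arc $\beta$ in the boundary of the 3-manifold is the analogous operation for a disk whose boundary is the union of $\beta$ and an arc in $S$.
It increases $\chi(S)$ by one, creates no closed component, and changes $\partial S$ by band surgery along $\beta$.

\subsection{Checkerboard surfaces}

The two equalities in the next lemma are the source of Ito's bound \cite{Ito:2018}.

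\begin{lem}
\label{lem:checkerboard}
Suppose that $K$ has a cellular alternating diagram with $c\geq 1$ crossings on a Heegaard surface $\Sigma$ of genus $g$.
Then $K$ has free spanning surfaces $B$ and $W$ such that
\[
b_1(B)+b_1(W)=c+2g\quad\text{and}\quad s(B)-s(W)=2c.
\]
In particular, $g=b^-(B)+b^+(W)$.
\end{lem}

\begin{proof}
At each crossing, call the two corners joined by the $A$-smoothing the $A$-corners.
A diagram is alternating if and only if, on each side of each edge, the corners at the two ends are both $A$-corners or both not.
Since the regions are disks, all corners of a region have the same type. This gives a checkerboard coloring, and we let $B$ and $W$ be the two checkerboard surfaces.

There are $c+2-2g$ regions, and each of $B$ and $W$ has $c$ bands.
Hence $\chi(B)+\chi(W)=2-2g-c$, which is the first equality.
The framing of $K$ given by a checkerboard surface differs from the one given by $\Sigma$ by a half twist on each of the two strands at every crossing, and the sign of these twists is determined by the type of the corners that the surface occupies.
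So the two slopes differ from the framing given by $\Sigma$ by $c$ and $-c$. After exchanging $B$ and $W$ if necessary, we have the second equality.
The last assertion follows from \eqref{eq:GL}.

A regular neighborhood of $B$ is a regular neighborhood of its Tait graph in $\Sigma$.
Hence the exterior of $B$ consists of the two handlebodies bounded by $\Sigma$, glued along one disk for each region of the other color.
This is a handlebody, and the same holds for $W$.
\end{proof}

\subsection{Pinch moves}

Here we recall the band move which underlies the surfaces of Bredon and Wood \cite{BW:1969}; see also \cite{Batson:2014, Teragaito:2004}.
We use the same letter for an oriented simple closed curve on a torus and for its homology class, and write $x\cdot w$ for the intersection number.

Let $x$ and $w$ be primitive classes with $k:=|x\cdot w|\geq 2$.
There is a unique unordered basis $\{y,z\}$ such that $x=y+z$, and $y\cdot w$ and $z\cdot w$ are non-zero and have the same sign.
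Indeed, the condition $y\cdot x=1$ determines $y$ modulo $x$, and $y\cdot w$ is then prime to $k$, so exactly one choice puts $y\cdot w$ strictly between $0$ and $x\cdot w$.
We call $\{y,z\}$ the {\it $w$-splitting} of $x$.

Put the curves $x$ and $w$ in minimal position, and let $\beta\subset w$ be an arc between consecutive points of $x\cap w$.
The endpoints of $\beta$ divide $x$ into two arcs, and closing these arcs up along $\beta$ gives the curves $y$ and $z$.
Band surgery along $\beta$ turns $x$ into a single curve of class $\pm(y-z)$.
We call this the {\it pinch move along $w$}.

\begin{lem}
\label{lem:bound}
Let $U$ be a solid torus with meridian $m$. If $x\subset\partial U$ is an essential simple closed curve with $|x\cdot m|=2j$, then $x$ bounds a connected properly embedded surface in $U$ with $b_1\leq j$.
\end{lem}

\begin{proof}
If $j=0$, then $x$ bounds a disk. Otherwise, the pinch move along $m$ lowers $|x\cdot m|$ by a positive even number, and its trace in a collar of $\partial U$ has Euler characteristic $-1$. The lemma follows by induction.
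\end{proof}

\section{Proof of Theorem~\ref{thm:slope}}

In this section, we prove the inequality for spanning surfaces.

\begin{restated}{Theorem~\ref{thm:slope}}
Let $K$ be a non-exceptional torus knot.
Then there is an integer $s_0$ such that any spanning surface $F$ of $K$ satisfies
\[
b_1(F)\geq \gamma(K)+\frac{|s(F)-s_0|}{2}.
\]
\end{restated}

Let $K=T_{p,q}$ lie on the standard torus $T$.
The annulus $A:=T\cap E(K)$ has boundary slope $pq$ and cuts $E(K)$ into two solid tori $U_1$ and $U_2$.
We have $\partial U_i=A\cup A_i$, where $A_1$ and $A_2$ are annuli with $A_1\cup A_2=\partial E(K)$.
Projecting $A_i$ onto the closure of $T\setminus A$, we identify $\partial U_i$ with $T$, so that the core of $A_i$ becomes $K$.
Let $m_i$ be the meridian of $U_i$, with the labels and orientations chosen so that
\[
m_1\cdot K=p\quad\text{and}\quad m_2\cdot K=q.
\]
Note that $\{m_1,m_2\}$ is a basis of $H_1(T)$.

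Our plan is to move the slope of a spanning surface toward $pq$ by $\partial$-compressions.
Let $x\in H_1(T)$ satisfy $x\cdot K\geq 2$.
We say that $x$ is {\it $i$-rigid} if either
\begin{itemize}
\item $x$ is a multiple of $m_i$, or
\item $x$ is primitive, and both coefficients of $m_i$ with respect to the $K$-splitting of $x$ are positive.
\end{itemize}
The next lemma says that rigidity is the only obstruction to such a $\partial$-compression inside $U_i$.

\begin{lem}
\label{lem:solid}
Let $S\subset U_i$ be a properly embedded surface without closed components.
Suppose that $\partial S$ is a family of coherently oriented parallel essential curves, in minimal position with the core of $A_i$, whose total class $x$ satisfies $x\cdot K\geq 2$ and is not $i$-rigid.
Then there is a properly embedded surface $S^*\subset U_i$ without closed components such that $\partial S^*=\partial S$, $\chi(S^*)\geq\chi(S)$, and $S^*$ admits a $\partial$-compression along a subarc of the core of $A_i$.
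\end{lem}

\begin{proof}
First, suppose that $x$ is not primitive. Let $R\subset\partial U_i$ be an annulus between two adjacent components of $\partial S$.
Attach $R$ to $S$ and push it into the interior of $U_i$. Then add a second copy of $R$, whose interior is pushed in less deeply.
The resulting surface has the same boundary and Euler characteristic as $S$.
If it has a closed component, then this component contains the first copy of $R$. It is not a sphere, because the core of $R$ is not a meridian, and it is not a projective plane, because it lies in $S^3$.
Discarding it therefore does not decrease $\chi$, and we obtain $S^*$.
The second copy of $R$ admits a $\partial$-compression along any arc in which the core of $A_i$ crosses $R$.

Next, suppose that $x$ is primitive, with $K$-splitting $\{y,z\}$, and write $m_i=uy+vz$.
Since $x$ bounds in $U_i$ modulo $2$, the number $x\cdot m_i=\pm(u-v)$ is even. As $u$ and $v$ are coprime, both are odd.
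They are not both positive by assumption, and not both negative since $m_i\cdot K>0$.
Hence $uv<0$. This means that $y\cdot m_i$ and $z\cdot m_i$ are non-zero and have the same sign, so $\{y,z\}$ is also the $m_i$-splitting of $x$.

Take a meridian disk $D$ transverse to $S$ whose boundary is in minimal position with $\partial S$.
Remove the circles of $S\cap D$ by surgeries along innermost disks in $D$, and then $\partial$-compress along a disk in $D$ cut off by an outermost arc.
On the boundary this is the pinch move along $m_i$. So we obtain a surface $S'$ with $\chi(S')\geq\chi(S)+1$ whose boundary is a single curve of class $\pm(y-z)$.
The pinch move along the core of $A_i$ also turns $\partial S$ into a curve of this class.
Let $S^*$ be the trace of the latter move in a collar of $\partial U_i$, capped off by a copy of $S'$.
Then $\chi(S^*)=\chi(S')-1\geq\chi(S)$, and the band of the trace provides the required $\partial$-compression.
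\end{proof}

The two halves of a spanning surface can both be rigid only in one way.

\begin{lem}
\label{lem:rigid}
Let $x_1,x_2\in H_1(T)$ satisfy $x_1\cdot K=x_2\cdot K=k\geq 2$ and $x_1-x_2=\pm K$.
If $x_i$ is $i$-rigid for both $i=1,2$, then $x_i$ is a multiple of $m_i$ for both $i=1,2$.
\end{lem}

\begin{proof}
Assume the contrary. The argument uses only $p,q\geq 2$, so we may suppose that $x_1$ is not a multiple of $m_1$.
Then $x_1$ is primitive, and $m_1=uy+vz$ with $u,v\geq 1$, where $\{y,z\}$ is the $K$-splitting of $x_1$.
Write $m_2=u'y+v'z$.
Since $|uv'-u'v|=1$, we cannot have $u'v'<0$. Together with $m_2\cdot K>0$, this shows
\begin{equation}
\label{eq:cone}
u'\geq 0\quad\text{and}\quad v'\geq 0.
\end{equation}
Set $a:=y\cdot K$ and $b:=z\cdot K$. Then $a,b\geq 1$, $a+b=k$ and $K=\pm(by-az)$.
After exchanging $y$ and $z$ if necessary, we have
\[
x_2=(1+b)y+(1-a)z.
\]

If $x_2$ is a multiple of $m_2$, then it is a positive multiple, and \eqref{eq:cone} forces $a=1$ and $m_2=y$.
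This gives $m_2\cdot K=1$, a contradiction.

Hence $x_2$ is primitive, and $m_2$ is a combination with positive coefficients of the two members of its $K$-splitting.
Let $t=\xi y+\zeta z$ be either member. Then
\[
t\cdot K=a\xi+b\zeta\geq 1
\quad\text{and}\quad
\eta:=(a-1)\xi+(1+b)\zeta=\pm\, x_2\cdot t=\pm 1.
\]
It follows that
\[
k\zeta=a\eta-(a-1)(t\cdot K)\leq a-(a-1)=1,
\]
and so $\zeta\leq 0$. The two members form a basis, so $\zeta<0$ for at least one of them.
Thus $v'<0$, which contradicts \eqref{eq:cone}.
\end{proof}

\begin{prop}
\label{prop:reduction}
Let $F$ be a spanning surface of $K=T_{p,q}$ with $|s(F)-pq|\geq 2$. Then one of the following holds.
\begin{enumerate}
\item There is a spanning surface $F'$ of $K$ with $b_1(F')\leq b_1(F)-1$ and $s(F')=s(F)-2\varepsilon$, where $\varepsilon$ is the sign of $s(F)-pq$.
\item We have $s(F)=0$ and $b_1(F)\geq (p-1)(q-1)$.
\end{enumerate}
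\end{prop}

\begin{proof}
Set $s:=s(F)$ and $k:=|s-pq|$.
Let $w\subset\partial E(K)$ be a curve of slope $pq$.
The $w$-splitting of $\partial F=\lambda+s\mu$ is $\{\lambda+(s-\varepsilon)\mu,\ \varepsilon\mu\}$, so the pinch move along $w$ turns $\partial F$ into $\lambda+(s-2\varepsilon)\mu$.
Consequently, (1) holds as soon as some spanning surface with boundary $\partial F$ and Euler characteristic at least $\chi(F)$ admits a $\partial$-compression inducing this move.

Isotope $F$ so that it is transverse to $A$ and $\partial F$ meets each of $A_1$ and $A_2$ in $k$ spanning arcs.
By surgeries along innermost disks in $A$, we may assume that no circle of $F\cap A$ bounds a disk in $A$.
If some arc of $F\cap A$ has both ends on one component of $\partial A$, then an outermost such arc cuts off a disk in $A$ which gives the desired $\partial$-compression.
So we may assume that $F\cap A$ contains $k$ spanning arcs of $A$, and hence no circles.

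Set $F_i:=F\cap U_i$.
Orient the arcs of $F\cap A$ from one component of $\partial A$ to the other, and the arcs of $\partial F\cap A_i$ in the opposite direction.
Then $\partial F_i$ crosses the core of $A_i$ exactly $k$ times, always in the same direction, and each of its components crosses it.
Hence $\partial F_i$ is a family of coherently oriented parallel essential curves. We choose the direction so that its class $x_i$ satisfies $x_i\cdot K=k$.
In the cycle $\partial F_1-\partial F_2$ the arcs in $A$ cancel, and what remains is the projection of the longitude $\partial F$ to the annulus $T\setminus A$. Therefore
\[
x_1-x_2=\pm K.
\]

If some $x_i$ is not $i$-rigid, then we replace $F_i$ by the surface given by Lemma~\ref{lem:solid} and obtain (1).
Otherwise, Lemma~\ref{lem:rigid} shows that $x_i=n_im_i$ for some $n_i>0$.
From $n_1m_1-n_2m_2=\pm K$ we find $n_1=q$, $n_2=p$ and $k=pq$.
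Since $F_i$ has at most $n_i$ components, each with boundary, we have
\[
\chi(F)=\chi(F_1)+\chi(F_2)-k\leq p+q-pq,
\]
that is, $b_1(F)\geq(p-1)(q-1)$.
Moreover, the oriented curves $\partial F_i$ bound meridian disks in $U_i$, so $\partial F=\partial F_1-\partial F_2$ is null-homologous in $E(K)$.
Thus $s=0$, and (2) holds.
\end{proof}

Now let $V$ be a spanning surface which minimizes $b_1$ among those with $|s-pq|\leq 1$, and set
\[
\gamma_0:=b_1(V)\quad\text{and}\quad s_0:=s(V).
\]
Such surfaces exist, as the proof of the next lemma shows. This lemma is the only place in this section where the exceptional knots have to be excluded.

\begin{lem}
\label{lem:numerical}
If $T_{p,q}$ is not exceptional, then $\gamma_0+s_0/2\leq(p-1)(q-1)$.
\end{lem}

\begin{proof}
Set $\delta:=(p-1)(q-1)-\gamma_0-s_0/2$. This is an even integer by \eqref{eq:parity}, so it is enough to prove $\delta>-2$.
We use the coordinates $x\mapsto(m_1\cdot x,m_2\cdot x)$ on $H_1(T)$, in which $K=(p,q)$.
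Let $y=(a,b)$ and $z=(a',b')$ be the members of the $m_1$-splitting of $K$.
Then $a,a'>0$, and the equations $aq-bp=\pm1$ and $a'q-b'p=\mp1$ show that $b,b'>0$.

If $pq$ is even, let $e$ be the even one of $p$ and $q$.
By Lemma~\ref{lem:bound}, $K$ bounds a surface with $b_1\leq e/2$ on one side of $T$, and such a surface has slope $pq$.
Hence $\gamma_0\leq e/2$ and $s_0=pq$.

If $pq$ is odd, then $y$ and $z$ form a basis modulo $2$ with sum $(1,1)$, so we may assume that $a$ and $b'$ are even.
By Lemma~\ref{lem:bound}, the curves $y\subset\partial U_1$ and $-z\subset\partial U_2$ bound surfaces in $U_1$ and $U_2$ with first Betti numbers at most $a/2$ and $b'/2$.
Since $y\cdot K=(-z)\cdot K=\pm1$, we can arrange that both curves meet $A$ in the same oriented spanning arc.
The boundary of the union of the two surfaces meets each component of $\partial A$ once, and it projects to $y+z=K$.
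So the union is a spanning surface of slope $pq\pm1$, and
\begin{equation}
\label{eq:odd}
\gamma_0\leq\frac{a+b'}{2}\leq\frac{p+q-2}{2}.
\end{equation}

Suppose that $p\geq4$. If $pq$ is even, then $e\geq 4$ and $o:=pq/e\geq5$, and we have
\[
\delta\geq(e-1)(o-1)-\frac{e}{2}-\frac{eo}{2}=\frac{(e-2)(o-3)}{2}-2\geq0.
\]
If $pq$ is odd, then $p\geq5$ and $q\geq7$, and we have
\[
\delta\geq(p-1)(q-1)-\frac{p+q-2}{2}-\frac{pq+1}{2}=\frac{(p-3)(q-3)}{2}-3>0.
\]

It remains to consider $p=3$ and $q\geq7$. Here $\{y,z\}=\{(2,q-r),(1,r)\}$ with $r=(q\pm1)/3$.
If $q$ is odd, then \eqref{eq:odd} gives $\gamma_0\leq1+r/2$.
If $q$ is even, then one pinch move turns $K$ into $(1,q-2r)$, and Lemma~\ref{lem:bound} gives $\gamma_0\leq1+(q-2r)/2$.
In both cases $\gamma_0\leq(q+8)/6$, and therefore
\[
\delta\geq2(q-1)-\frac{q+8}{6}-\frac{3q+1}{2}=\frac{2q-23}{6}>-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
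We show by induction on $|s(F)-pq|$ that
\begin{equation}
\label{eq:wedge}
b_1(F)\geq\gamma_0+\frac{|s(F)-s_0|}{2}.
\end{equation}
If $|s(F)-pq|\leq1$, then $b_1(F)\geq\gamma_0$, and $|s(F)-s_0|$ is $0$ or $2$.
In the latter case, \eqref{eq:parity} improves the inequality to $b_1(F)\geq\gamma_0+1$.
If $|s(F)-pq|\geq2$, we apply Proposition~\ref{prop:reduction}.
In case (1), the inequality \eqref{eq:wedge} for $F'$ implies the one for $F$. In case (2), it follows from Lemma~\ref{lem:numerical}.

By \eqref{eq:wedge}, the surface $V$ minimizes $b_1$ among all spanning surfaces of $K$.
It is non-orientable since $s_0\neq0$. Hence $\gamma_0=\gamma(K)$.
\end{proof}

\section{Alternating diagrams from free surfaces}

In this section, we prove Proposition~\ref{prop:free} and deduce Theorem~\ref{thm:main}.
The construction places crossings on both the front and the back of a tube, in the same spirit as the toroidal diagrams of modified torus links in \cite{Lowrance:2015}.

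\begin{restated}{Proposition~\ref{prop:free}}
If $F$ is a free spanning surface of a knot $K$, orientable or not, then $\galt(K)\leq b_1(F)$.
\end{restated}

\begin{proof}
Set $n:=b_1(F)$ and write $F$ as a disk with $n$ bands.
Thicken the disk to a ball of which it is the equatorial disk, and thicken each band to a 1-handle.
We obtain a handlebody $N$ of genus $n$ with $K\subset\partial N$. Since $F$ is free, $\partial N$ is a Heegaard surface.

Color the northern hemisphere of the ball black and the southern hemisphere white.
The equator divides each attaching circle of a 1-handle into a black arc and a white arc.
We identify each 1-handle with $D^2\times[0,1]$ in such a way that the black arc is the upper semicircle of $\partial D^2$ at both ends.
This is possible whether or not the band preserves orientation, because the upper semicircle is invariant under a reflection of $D^2$.
The part of $K$ in the handle is then a 2-strand braid with $t$ right-handed half twists, for some $t\in\Z$.

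We redraw this braid on the annulus $\partial D^2\times[0,1]$.
Start with the two straight strands $\{\pm1\}\times[0,1]$, which divide the annulus into a black strip and a white strip.
Choose integers $j,l\geq1$ with $j-l=t$.
First let the strands cross each other $j$ times within the black strip, by right-handed half twists, and then $l$ times within the white strip, by left-handed half twists.
Inside the solid handle, the result is again the braid with $t$ half twists.
Doing this in every handle, we obtain a checkerboard colored diagram of $K$ on $\partial N$.

Look at a crossing from the outside of $N$, with the strands running vertically.
A crossing of the first kind is a positive braid generator whose top and bottom corners are black.
A crossing of the second kind is a negative braid generator whose left and right corners are black.
In both cases the $A$-corners are the black ones, so the diagram is alternating.

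Since $j,l\geq1$, both strips are cut in every handle.
Hence the regions are bigons between consecutive crossings of the same kind, together with one further region of each color.
Each of the latter is a hemisphere minus the attaching disks, with a tongue attached along one arc at each end of each handle.
All of these are disks, so the diagram is cellular.
\end{proof}

We also need the following standard fact.

\begin{lem}
\label{lem:small}
Any incompressible spanning surface $F$ of a torus knot $K$ is free.
\end{lem}

\begin{proof}
The exterior $X$ of $F$ is irreducible and has connected boundary.
If it is not a handlebody, then compressing $\partial X$ as far as possible yields a closed incompressible surface $S\subset X$ of positive genus.
Suppose that $S$ has a compressing disk $D$ in $E(K)$, and choose $D$ to meet $F$ minimally.
If $D\cap F\neq\emptyset$, then a circle of $D\cap F$ which is innermost in $D$ bounds a disk in $F$, and cutting $D$ along an innermost disk in $F$ reduces the intersection.
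So $D$ misses $F$, which is impossible. Thus $S$ is incompressible in $E(K)$.

The manifold $E(K)$ is Seifert fibered over a disk with two cone points, so $S$ is a boundary-parallel torus (see \cite[Chapter VI]{Jaco:1980}).
Then $F$ lies in a collar of $\partial E(K)$. This is a contradiction, since $\partial F$ is non-zero in the mod $2$ homology of the collar.
\end{proof}

\begin{restated}{Theorem~\ref{thm:main}}
For any torus knot $T_{p,q}$, we have
\[
\galt(T_{p,q})=
\begin{cases}
0 & (\text{if $p=2$})\\
1 & (\text{if $(p,q)=(3,4)$ or $(3,5)$})\\
\gamma(T_{p,q}) & (\text{otherwise}).
\end{cases}
\]
\end{restated}

\begin{proof}
The knots $T_{2,q}$ are alternating. The knots $T_{3,4}=8_{19}$ and $T_{3,5}=10_{124}$ are non-alternating and almost alternating \cite{Adams-et-al:1992}, and hence toroidally alternating \cite{Adams:1994}.

Let $K$ be a non-exceptional torus knot.
Take a cellular alternating diagram of $K$ with $c$ crossings on a Heegaard surface of genus $g$.
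By Lemma~\ref{lem:checkerboard} and Theorem~\ref{thm:slope}, we have
\begin{align*}
c+2g=b_1(B)+b_1(W)
&\geq2\gamma(K)+\frac{|s(B)-s_0|+|s(W)-s_0|}{2}\\
&\geq2\gamma(K)+c.
\end{align*}
Hence $\galt(K)\geq\gamma(K)$.
Conversely, let $V$ be a spanning surface with $b_1(V)=\gamma(K)$.
By Theorem~\ref{thm:slope}, no surgery can lower its first Betti number, so $V$ is incompressible.
It is free by Lemma~\ref{lem:small}, and Proposition~\ref{prop:free} gives $\galt(K)\leq\gamma(K)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:double}}

We now turn to Whitehead doubles.

\begin{restated}{Theorem~\ref{thm:double}}
For any $n\geq 1$, there is a knot $K_n$ of genus one and unknotting number one such that $\galt(K_n)\geq n/3$.
\end{restated}

\begin{proof}
Let $J$ be the connected sum of $n$ copies of the positive torus knot $T_{3,7}$.
Take an annulus with core $J$ and framing $5$, plumb a small Hopf band with framing $-1$ to it, and let $K=K_n$ be the boundary.
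This is a twisted Whitehead double of $J$, so it has genus one and unknotting number one.
By Lemma~\ref{lem:checkerboard}, it suffices to show that
\begin{equation}
\label{eq:goal}
n\leq3b^+(F)\quad\text{for any free spanning surface $F$ of $K$.}
\end{equation}

The companion exterior $E(J)\subset E(K)$ contains disjoint submanifolds $E_1,\dots,E_n$, one for each summand of $J$.
Each $E_i$ is embedded in $S^3$ as the exterior of a copy of $T_{3,7}$, and $\partial E_i$ is incompressible in $E(K)$.
The groups $H_1(E_i)$ are generated by mutually unlinked curves $\mu_i$, each of which is isotopic in $E(J)$ to the meridian $\mu_J$.
In particular, cycles in different $E_i$ have linking number zero with each other, and all of them have linking number zero with $K$.

We first define a local system on $S^3\setminus K$.
Let $Y$ be the double cover of $S^3$ branched over $K$.
The symmetrized Seifert matrix $\left(\begin{smallmatrix}10&1\\1&-2\end{smallmatrix}\right)$ presents $H_1(Y)$, with generators given by lifts of the linking circles of the two bands.
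Hence $H_1(Y)\cong\Z/21$, and it is generated by either lift of $\mu_J$.
Take the rank one complex local system on $Y$ given by an injective character $H_1(Y)\to\C^*$, and let $\mL$ be its push-forward to $S^3\setminus K$, which has rank two.

The restriction of $\mL$ to $E_i$ is a sum of two rank one systems, on each of which $\mu_i$ acts by a primitive $21$st root of unity.
Therefore $H_*(\partial E_i;\mL)=0$ and $H_0(E_i;\mL)=0$.
These roots of unity are the roots of the Alexander polynomial of $T_{3,7}$, so both summands have non-zero first homology on $E_i$.
Since $\chi(E_i)=0$, we conclude that
\begin{equation}
\label{eq:H2}
\dim H_2(E_i;\mL)\geq2.
\end{equation}
For a compact surface $F$ with boundary $K$, let $X(F)$ be its exterior in $S^3$, and set
\[
h(F):=\dim H_2(X(F);\mL).
\]

\begin{claim}
\label{claim:incompressible}
Any incompressible spanning surface $F_0$ of $K$ satisfies
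\[
n\leq b^+(F_0)+\tfrac12h(F_0).
\]
\end{claim}

\begin{proof}
Isotope $F_0$ to minimize the number of circles in which it meets $\bigcup_i\partial E_i$.
Since $E(K)$ is irreducible and both surfaces are incompressible, the usual innermost disk argument shows that each of these circles is essential in both surfaces.
It follows that every component of $F_0\cap E_i$ is incompressible in $E_i$ and is not a disk.
It has non-empty boundary, and by minimality it is not a boundary-parallel annulus.
It is also two-sided. Indeed, a one-sided loop in it could be perturbed to meet $F_0$ exactly once, and would have odd linking number with $K$.

Such a surface in the Seifert fibered space $E_i$ is isotopic to a vertical or a horizontal one \cite[Chapter VI]{Jaco:1980}.
So it is either the cabling annulus or the fiber surface of $T_{3,7}$.
The core of the cabling annulus has framing $21$, and the symmetrized Seifert form of the fiber surface has rank $12$ and signature $-8$.
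In both cases, the component contains a cycle $a_i$ with $G_{F_0}(a_i,a_i)>0$.
The cycles $a_i$ for different $i$ are orthogonal, so $F_0$ meets at most $b^+(F_0)$ of the $E_i$.

The remaining $E_i$ lie in $X(F_0)$.
Since their boundaries are $\mL$-acyclic, the Mayer-Vietoris sequence shows that the direct sum of their groups $H_2(E_i;\mL)$ injects into $H_2(X(F_0);\mL)$.
By \eqref{eq:H2}, there are at most $h(F_0)/2$ of them.
\end{proof}

\begin{claim}
\label{claim:surgery}
Let $F'$ be obtained from a spanning surface $F$ of $K$ by surgery along a disk $D$ whose boundary bounds no disk in $F$. Then
\[
h(F')-h(F)\leq6\big(b^+(F)-b^+(F')\big).
\]
\end{claim}

\begin{proof}
Let $F''$ be the surface obtained before a closed component is discarded, and $Z$ the exterior of $F\cup D$.
Then $X(F)$ is obtained from $Z$ by attaching a 1-handle, and $X(F'')$ is obtained from $Z$ by attaching a 2-handle.
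Attaching a 1-cell does not change the second homology with coefficients in $\mL$, attaching a 3-cell does not raise its dimension, and attaching a 2-cell raises its dimension by at most two.
Hence $h(F'')\leq h(F)+2$.

If $F''$ is connected, then $F'=F''$ and $b_1(F')=b_1(F)-2$.
The slope is unchanged, so \eqref{eq:GL} gives $b^+(F)-b^+(F')=1$, and the claim holds.
Otherwise $F''=F'\sqcup C$, where $C$ is a closed orientable surface of genus $j\geq1$.
Then $b_1(F')=b_1(F)-2j$, and so $b^+(F)-b^+(F')=j$.
The space $X(F')$ is obtained from $X(F'')$ by attaching $C\times[0,1]$ along $C\times\{0,1\}$, that is, by attaching one 1-cell, $2j$ 2-cells and one 3-cell.
Thus $h(F')-h(F)\leq2+4j\leq6j$.
\end{proof}

Now let $F$ be a free spanning surface of $K$.
Then $X(F)$ is homotopy equivalent to a graph, so $h(F)=0$.
After finitely many surgeries as in Claim~\ref{claim:surgery}, we reach an incompressible spanning surface $F_0$. The two claims give
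\[
n\leq b^+(F_0)+\tfrac12h(F_0)\leq b^+(F_0)+3\big(b^+(F)-b^+(F_0)\big)\leq3b^+(F),
\]
which is \eqref{eq:goal}.
\end{proof}

\end{document}
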